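# A short proof that phase retrieval by continuous Banach frames is unstable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alaifari and Grohs proved that a continuous frame for an infinite-dimensional real or complex Banach space never has the strong complement property and never does stable phase retrieval. We prove both conclusions with one short construction, the same over both fields. Its only tools are a norming functional and a finite net of a compact set. The frame inequalities are not used.

## 1. The theorem

Let $X$ be a normed space over $\mathbb K\in\{\mathbb R,\mathbb C\}$ with dual $X'$, and let $\Lambda$ be a topological space. Let $Y\subset\mathbb K^\Lambda$ be a normed space with the admissibility properties of [1]:

- **(Y1)** The indicator $\chi_K$ belongs to $Y$ for every compact $K\subset\Lambda$.
- **(Y2)** If $z\in Y$ and $|w|\le |z|$ pointwise, then $w\in Y$ and $\|w\|_Y\le\|z\|_Y$.
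- **(Y3)** The compactly supported elements are dense in $Y$.

Let $\lambda\mapsto\varphi_\lambda$ be a norm-continuous map from $\Lambda$ to $X'$ such that
$$Tx:=(\varphi_\lambda(x))_{\lambda\in\Lambda}\in Y\qquad\text{for all }x\in X.$$
Every frame in the sense of [1] satisfies these assumptions.

The distance up to a global phase is $d(x,y)=\min_{|\tau|=1}\|x-\tau y\|$, where $\tau\in\mathbb K$. Let $\alpha$ and $\beta$ be the infimum and supremum of
$$\frac{\big\||Tx|-|Ty|\big\|_Y}{d(x,y)}$$
over all pairs with $d(x,y)>0$. Phase retrieval is *stable* if $\alpha>0$, and its *condition number* is $\beta/\alpha$. Also put
$$A_S=\inf_{\|x\|=1}\|\chi_S\,Tx\|_Y,\qquad \sigma=\inf_{S\subset\Lambda}\max\{A_S,A_{\Lambda\setminus S}\}.$$
The *strong complement property* is the condition $\sigma>0$.

**Theorem.** *Suppose $\dim X=\infty$. For every unit vector $u$ and every $\varepsilon>0$ there are a compact set $K\subset\Lambda$ and a unit vector $v$ such that*
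$$\|\chi_{\Lambda\setminus K}\,Tu\|_Y\le\varepsilon,\qquad \|\chi_K\,Tv\|_Y\le\varepsilon, \tag{1}$$
*and such that $x=u+v$ and $y=u-v$ satisfy*
$$\big\||Tx|-|Ty|\big\|_Y\le4\varepsilon,\qquad d(x,y)\ge\tfrac23. \tag{2}$$
*Consequently $\sigma=\alpha=0$.*

If $T\neq0$, then $\beta>0$, as one sees by taking $y=0$ in its definition. So every frame has $\sigma=0$ and infinite condition number. This is the full statement of the main theorem of Alaifari and Grohs [1, Theorem 3.13].

## 2. The proof

By (Y3), some $w\in Y$ vanishes outside a compact set $K$ and satisfies $\|Tu-w\|_Y\le\varepsilon$. By (Y1), there is $\delta>0$ with $\delta\|\chi_K\|_Y\le\varepsilon$. The set $\{\varphi_\lambda:\lambda\in K\}$ is compact, so it has a finite $\delta$-net $\psi_1,\dots,\psi_n$. By Hahn–Banach, there is $f\in X'$ with $\|f\|=f(u)=1$. Since $\dim X=\infty$, we can choose a unit vector $v$ with
$$f(v)=\psi_1(v)=\dots=\psi_n(v)=0.$$

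For $\lambda\in K$ and $\psi_j$ within $\delta$ of $\varphi_\lambda$, we have $|\varphi_\lambda(v)|=|(\varphi_\lambda-\psi_j)(v)|\le\delta$. Thus $\chi_K|Tv|\le\delta\chi_K$. Also $\chi_{\Lambda\setminus K}|Tu|\le|Tu-w|$, so (Y2) gives (1).

The first half of (2) follows from (1), (Y2) and the pointwise inequality
$$\big||Tx|-|Ty|\big|\le\min\{|Tx+Ty|,\,|Tx-Ty|\}\le 2\chi_{\Lambda\setminus K}|Tu|+2\chi_K|Tv|. \tag{3}$$

For the second half, let $|\tau|=1$. Since $f(x)=f(y)=1$, we have $|1-\tau|=|f(x-\tau y)|\le\|x-\tau y\|$. As $\|y\|\le2$,
$$2=\|x-y\|\le\|x-\tau y\|+|1-\tau|\,\|y\|\le3\|x-\tau y\|. \tag{4}$$

Finally, (1) gives $\sigma\le\varepsilon$ and (2) gives $\alpha\le6\varepsilon$, for every $\varepsilon>0$. $\qquad\blacksquare$

## 3. Earlier proofs and what is new

### Hilbert spaces

Cahill, Casazza and Daubechies [5] proved instability for discrete frames of Hilbert spaces. In a Hilbert space one can take $v\perp u$, and then $d(u+v,u-v)=2$. See [2, Section 5] for an account of this argument and a local strengthening.

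Needell, Plan, Szczepanski and Yılmaz [10] recently recovered the result of [5] from the fact that an infinite-dimensional Hilbert space does not embed in $\ell_1$. These results do not cover Banach spaces with general admissible $Y$.

### Banach spaces

The proof in [1] has three parts.

1. A family with compact index set has no positive lower frame bound [1, Theorem 3.12]. This is proved by contradiction, by summing estimates over a finite open cover with controlled overlaps.
2. An exhaustion of $\Lambda$ by compact sets then gives $\sigma=0$ [1, Theorem 3.13].
3. The inequality $\alpha\le C\sigma$ gives instability [1, Theorem 3.9].

Over $\mathbb C$, the third part is the hardest, and it settled a conjecture of Bandeira, Cahill, Mixon and Nelson [4]. The difficulty is to bound $d(u+v,u-v)$ from below, since for unit vectors this distance can vanish (take $v=iu$). The argument in [1] transfers the distance to $Y$ and estimates four restricted norms. It uses both frame bounds and splits into cases according to the size of $\sigma$.

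The survey of Grohs, Koppensteiner and Rathmair [8, Theorems 2.13, 2.16 and 2.17] keeps these three parts and refers back to [1] for the complex estimate.

A later substitute for the third part is due to Illescas-Fiorito and appears in [6, Proposition 2.5]. It puts a $\sqrt2$-equivalent Euclidean norm on $\operatorname{span}\{u,v\}$. It then modifies the pair by the orthogonal reduction of [2] and [7], which is a separate theorem.

### The simplification

The result is due to Alaifari and Grohs. The contribution here is the proof, which differs from the above in two ways.

**The third part is no longer needed.** The Banach space arguments above must separate an arbitrary pair satisfying estimates like (1). But $v$ is found by solving finitely many linear equations, so we may add one more, $f(v)=0$. This puts $x$ and $y$ on the hyperplane $\{f=1\}$, where the global phase is fixed. Separation is then the triangle inequality (4). It needs no frame bounds, case distinction, Euclidean renorming or orthogonal reduction.

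**The first two parts become two pointwise bounds.** We bound $|Tv|$ by $\delta$ on $K$ before taking any norm, so there is no sum over a cover and no overlap to control. We take $K$ directly from (Y3), so there is no exhaustion.

As a result, several hypotheses of [1] drop out: reflexivity, completeness, $\sigma$-compactness, both frame inequalities and the reconstruction operator. The proof also applies verbatim to weighted $L^p$ spaces satisfying (Y1) and (Y3), with (Y2) read for measurable functions, because every function it forms is measurable.

### Credit for the ingredients

The pair $u\pm v$ comes from the complement property arguments of [3, 4]. Making $u$ small off a set and $v$ small on it is the strategy of [5] and [1], and annihilating finitely many approximating functionals appears in [1]. The condition $f(v)=0$ makes $u$ orthogonal to $v$ in the classical sense of Birkhoff and James [9]. It is the Banach space counterpart of the choice $v\perp u$.

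## 4. Supplement: the bypassed inequality

This section is not part of the proof of the Theorem. The inequality $\alpha\le C\sigma$ is also of interest in finite dimensions, and norming functionals give a short proof of it too. The constant below is the one that [6, Proposition 2.5] yields for subspaces of Banach lattices.

**Proposition.** *In the setting of Section 1, with $X\ne\{0\}$ of any dimension, $\alpha\le2\sqrt2\,\sigma$.*

*Proof.* Let $\varepsilon>\sigma$. Choose a set $K\subset\Lambda$, not necessarily compact, and unit vectors $u,v$ satisfying (1). Take norm-one functionals $f,g$ with $f(u)=g(v)=1$, and put $a=f(v)$ and $b=g(u)$.

Replacing $(v,g)$ by $(\omega v,\bar\omega g)$ with $|\omega|=1$ preserves (1) and multiplies $a+\bar b$ by $\omega$. So we may assume that $a+\bar b$ is real.

Let $x=u+v$, $y=u-v$ and $|\tau|=1$. Then $x-\tau y=su+tv$, where $s=1-\tau$ and $t=1+\tau$. Here $|s|^2+|t|^2=4$, and $t\bar s=\tau-\bar\tau$ has zero real part. Applying $f$ and $g$ to $x-\tau y$ gives
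$$2\|x-\tau y\|^2\ge|s+ta|^2+|sb+t|^2\ge|s|^2+|t|^2+2\operatorname{Re}\big(t\bar s\,(a+\bar b)\big)=4.$$
Thus $d(x,y)\ge\sqrt2$. By (1) and (3), $\sqrt2\,\alpha\le4\varepsilon$. Now let $\varepsilon$ decrease to $\sigma$. $\qquad\blacksquare$
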